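# Spreading in non-autonomous nonlocal Fisher–KPP equations: a short proof by travelling Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Ducrot and Jin on spreading for Fisher–KPP equations with nonlocal diffusion and general time dependence. The main observation is that a wide Gaussian of small amplitude is a subsolution on the whole line at every subcritical speed. The same profile gives convergence to 1 and, with an exponential right tail, covers slowly decaying data. The proof needs no regularity estimates, limit solutions, persistence theory, eigenvalues or compactly supported subsolutions. It also removes several hypotheses.

## 1. Introduction

### 1.1 Setting

Consider

$$
\partial_t u=Du+u\,f(t,u)\quad(t>0,\ x\in\mathbb R),\qquad Du:=K*u-\overline K u,\qquad \overline K:=\int_{\mathbb R}K. \tag{1}
$$

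The initial datum $u_0:\mathbb R\to[0,1]$ is continuous and not identically zero. We assume the following throughout.

**(K)** The kernel $K\ge0$ is integrable, and $K\ge k$ on $[-2r,2r]$ for some $k,r>0$.

**(F)** The function $f:[0,\infty)\times[0,1]\to\mathbb R$ is measurable in $t$. For a.e. $t$, the map $f(t,\cdot)$ is nonincreasing and $C$-Lipschitz, and $f(t,1)=0$. Moreover,

$$h(\theta):=\operatorname*{ess\,inf}_{t\ge 0}f(t,\theta)>0\qquad(0\le\theta<1).$$

As usual, the solution is the continuous function $u:[0,\infty)\times\mathbb R\to[0,1]$ satisfying (1) in time-integrated form. Inequalities involving $f$ or time derivatives are understood for a.e. $t$.

Put $\mu(t)=f(t,0)$, so that $0\le f\le\mu\le C$. The *least mean* of $\mu$ is

$$
m:=\lim_{\tau\to\infty}\ \inf_{s>0}\frac1\tau\int_s^{s+\tau}\mu(t)\,dt\ \ge h(0)>0 .
$$

For real $p$, define

$$
L(p):=\int_{\mathbb R}K(y)e^{py}\,dy-\overline K,\qquad \gamma(p):=\frac{L(p)+m}{p}\quad(p\ne0).
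$$

Infinite values are allowed.

### 1.2 The theorem of Ducrot and Jin

The following statement collects the two main theorems of [4] and their corollary.

**Theorem A (Ducrot–Jin).** *In addition to* (K) *and* (F)*, assume that:*

- *$K$ is continuous and $\sigma:=\sup\{p:L(p)<\infty\}>0$;*
- *$\mu$ is uniformly continuous and $m>\overline K$;*
- *$c^*:=\inf_{0<p<\sigma}\gamma(p)$ is attained at some $\lambda^*\in(0,\sigma)$.*

*Then the following hold as $t\to\infty$.*

**(a)** *Suppose that $u_0(x)=O(e^{-\lambda x})$ as $x\to+\infty$, with $\lambda>0$, and let $p=\min(\lambda,\lambda^*)$. For every $\eta>0$, we have $u(t,x)\to0$ uniformly on*

$$x\ge \frac1p\int_0^t\big(L(p)+\mu(s)\big)\,ds+\eta t .$$

**(b)** *If $f(t,u)=\mu(t)(1-u)$, then $\sup_{0\le x\le ct}|1-u(t,x)|\to0$ in each of these cases:*

- (i) *$u_0(x)=O(e^{-\lambda x})$ as $x\to+\infty$ for some $\lambda\ge\lambda^*$, and $0<c<c^*$;*
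- (ii) *$\liminf_{x\to+\infty}e^{\lambda x}u_0(x)>0$ for some $\lambda\in(0,\lambda^*)$, and $0<c<\gamma(\lambda)$.*

**(c)** *For general $f$, we have $\liminf_{t\to\infty}\inf_{0\le x\le ct}u(t,x)>0$ in cases* (i) *and* (ii).

### 1.3 Known proofs

Part (a) is a direct comparison with an exponential. The difficulty lies in the lower bounds.

The classical tool for these is a compactly supported subsolution of the form $e^{-pz}\cos(\pi z/2R)$ on $|z|<R$; see Diekmann [2], Weinberger [11], and Lutscher, Pachepsky and Lewis [9]. For autonomous equations, Xu, Li and Ruan [12] use the positive part of a combination of three exponentials, and concatenate subsolutions with different speeds. Du, Fang and Ni [3] use principal eigenvalues on long intervals.

Ducrot and Jin [4] first prove that certain solutions of the logistic equation are uniformly continuous on $[0,\infty)\times\mathbb R$. This is delicate because (1) has no smoothing effect. They then prove a persistence lemma by studying limits of translates of these solutions. To apply it, they use two families of subsolutions and the autonomous spreading theorem of [12].

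The simplest time-dependent treatment that I know is that of Jin and Zhou [7]. It already avoids the regularity estimates, the persistence lemma and the condition $m>\overline K$. It also allows time-dependent kernels that vanish near the origin. Their proof distinguishes four cases for the infimum of $\gamma$, builds a family of cosine subsolutions for truncated kernels, and covers the spreading interval by their centres. Convergence to 1 then follows by adapting an argument of Liang and Zhou [8].

Their main theorem does not contain Theorem A. It assumes uniform means and a two-sided exponential moment, and it does not give the speed for slowly decaying data.

### 1.4 What is new

We prove all the lower bounds at once, in the following stronger form. For $\lambda\in(0,\infty]$, put

$$
c_-:=\sup_{p<0}\gamma(p),\qquad c_+(\lambda):=\inf_{0<p\le\lambda}\gamma(p).
$$

The variable $p$ is always real, so the condition $p\le\infty$ is no restriction.

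**Theorem 1.** *Assume only* (K) *and* (F)*. Let $\lambda\in(0,\infty]$. If $\lambda<\infty$, assume that $\liminf_{x\to+\infty}e^{\lambda x}u_0(x)>0$. Then*

$$
\lim_{t\to\infty}\ \inf_{c_1t\le x\le c_2t}u(t,x)=1\qquad\text{whenever}\quad c_-<c_1\le c_2<c_+(\lambda).
$$

None of the additional hypotheses of Theorem A is needed here. Moreover, the conclusion of Theorem A(c) improves to convergence to 1.

The main contribution is the proof. Every $c\in(c_-,c_+(\lambda))$ satisfies

$$
cp<L(p)+m\qquad\text{for all }p\le\lambda. \tag{2}
$$

For $p\neq0$ this follows from the definitions, and for $p=0$ it says that $m>0$.

The classical constructions work near one exponent $p$ and must then cut off the exponential. We use (2) for all $p$ simultaneously. Near each point, a wide Gaussian looks like an exponential with some exponent $p$. Whatever that exponent is, (2) supplies the subsolution inequality. There is therefore no boundary to handle and no exponent to match to the speed.

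**Credit.** Finkelshtein and Tkachov [6] proved the hair-trigger effect using widening Gaussians that move with the mean drift of the kernel, together with a Gaussian lower bound at positive times. The convolution-series estimate in Lemma 3 is standard; compare Brändle, Chasseigne and Ferreira [1]. The bounded corrector in Step 2 is the device of Nadin and Rossi [10]. Evaluating the dispersion relation at the local logarithmic slope is the idea of geometric optics, as in Evans and Souganidis [5].

To my knowledge, using one profile of fixed width to obtain all subcritical speeds and convergence to 1 is new for (1). Everything we need from these works is proved below.

## 2. Three lemmas

The first lemma is the usual comparison principle.

**Lemma 1.** *Let $\phi\ge0$ be continuous on $[t_0,t_1]\times\mathbb R$ and absolutely continuous in $t$, with $K*\phi$ finite.*

(a) *If $\phi\le1$, $\partial_t\phi\le D\phi+\phi f(t,\phi)$, and $\phi\le u$ at time $t_0$, then $\phi\le u$.*

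(b) *If $\partial_t\phi\ge D\phi+\mu\phi$ and $u\le\phi$ at time $t_0$, then $u\le\phi$.*

*Proof.* Let $w=\phi-u$ in (a) and $w=u-\phi$ in (b). Put $N(t)=\sup_x w^+(t,x)\le1$.

Where $w>0$, we have $\partial_tw\le Dw+\mu w$. In (a) this holds because $\phi f(t,\phi)-uf(t,u)\le wf(t,u)\le\mu w$. In (b) it holds because $uf(t,u)\le\mu u$.

Hence $\partial_tw^+\le(\overline K+C)N$, and so $N(t)\le(\overline K+C)\int_{t_0}^tN$. Gronwall's lemma gives $N=0$. ∎

Now fix $\lambda$ as in Theorem 1. For $\delta>0$, define the profile

$$
g(z):=e^{-W(z)},\qquad W(z):=\int_0^z\min(\delta s,\lambda)\,ds .
$$

Thus $g(z)=e^{-\delta z^2/2}$ for $z\le\lambda/\delta$. If $\lambda<\infty$, then $g$ is a constant multiple of $e^{-\lambda z}$ beyond that point. In all cases $0<g\le g(0)=1$, and $W'$ is $\delta$-Lipschitz with $W'\le\lambda$.

Define also

$$
L_\delta(p):=\int_{\mathbb R}K(y)\,e^{py-\delta y^2/2}\,dy-\overline K .
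$$

This function is finite and continuous on $\mathbb R$. By monotone convergence, $L_\delta\uparrow L_0=L$ as $\delta\downarrow0$. Integrating only over $[r,2r]$ or $[-2r,-r]$ gives

$$
L_\delta(p)+\overline K\ge kr\,e^{r|p|-2\delta r^2}\qquad(\delta\ge0). \tag{3}
$$

The next lemma is the key computation.

**Lemma 2 (moving the profile).** *Let $c,\xi\in\mathbb R$, and let $b:[t_0,t_1]\to(-\infty,0]$ be Lipschitz with*

$$
b'(t)+cp\le L_\delta(p)+f\big(t,e^{b(t)}\big)\qquad\text{for all }p\le\lambda. \tag{4}
$$

*If the inequality*

$$u(t,x)\ge e^{b(t)}g\big(x-\xi-c(t-t_0)\big)\qquad(x\in\mathbb R)$$

*holds at $t=t_0$, then it holds for all $t\in[t_0,t_1]$.*

*Proof.* Call the right-hand side $\phi$. Put $z=x-\xi-c(t-t_0)$ and $p=W'(z)\le\lambda$. Since $W'$ is $\delta$-Lipschitz,

$$W(z-y)\le W(z)-py+\delta y^2/2 .$$

Thus $g(z-y)\ge g(z)e^{py-\delta y^2/2}$, and integration against $K$ gives $D\phi\ge L_\delta(p)\phi$.

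Also $\partial_t\phi=(b'+cp)\phi$. Since $\phi\le e^b\le1$, we have $f(t,\phi)\ge f(t,e^b)$. Therefore (4) gives $\partial_t\phi\le D\phi+\phi f(t,\phi)$, and Lemma 1(a) applies. ∎

Although $u_0$ may have compact support, a multiple of $g$ fits under $u$ at time 1.

**Lemma 3 (starting the profile).** *For every $\delta>0$ there is $\varepsilon_0>0$ such that $u(1,\cdot)\ge\varepsilon_0\,g$.*

*Proof.* The function $U=e^{\overline Kt}u$ satisfies $\partial_tU\ge K*U\ge0$. By induction,

$$U(t,\cdot)\ge \frac{t^n}{n!}\,K^{*n}*u_0\qquad(n\ge0).$$

After decreasing $k$ and $r$, we may assume that $u_0\ge k$ on an interval $[x_0-r,x_0+r]$. Put $I_n=\{x:|x-x_0|\le(n+1)r\}$. For $x\in I_{n+1}$, the interval $[x-2r,x+2r]\cap I_n$ has length at least $r$. A second induction gives $K^{*n}*u_0\ge k(kr)^n$ on $I_n$. Hence

$$u(1,x)\ge e^{-\overline K}\,\frac{k(kr)^n}{n!}\qquad(x\in I_n).$$

Take $n$ to be the integer part of $|x-x_0|/r$. Since $\log n!=o(n^2)$, we obtain $u(1,x)e^{\delta x^2/2}\to\infty$ as $|x|\to\infty$.

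The function $u(1,\cdot)/g$ is therefore positive and continuous, and tends to infinity at $-\infty$. If $\lambda=\infty$, it also tends to infinity at $+\infty$. If $\lambda<\infty$, it has a positive lower limit at $+\infty$, by the hypothesis on $u_0$ and the bound $u(1,\cdot)\ge e^{-\overline K}u_0$. In both cases its infimum is positive. ∎

## 3. Proof of Theorem 1

Fix $\theta\in(0,1)$. Choose a compact interval $J\subset(c_-,c_+(\lambda))$ whose interior contains $[c_1,c_2]$. We first move the profile at small amplitude with an arbitrary speed $c\in J$. We then raise it to height $\theta$ in a fixed time.

**Step 1: choose the width.** We claim that, for all small $\delta>0$,

$$
cp\le L_\delta(p)+m-2\delta\qquad\text{for all }c\in J,\ p\le\lambda. \tag{5}
$$

Indeed, the sets

$$\{(c,p)\in J\times\mathbb R:\ p\le\lambda,\ \ cp\ge L_\delta(p)+m-2\delta\}$$

are closed, and they are bounded by (3). They decrease as $\delta\downarrow0$, and their intersection is empty by (2). Being compact, they are empty for all small $\delta$. This proves the claim.

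Since $L_\delta(0)\to0$, we can fix $\delta>0$ such that (5) holds and

$$\kappa:=L_\delta(0)+h(\theta)>0 .$$

Let $\varepsilon_0$ be given by Lemma 3.

**Step 2: travel.** By the definition of $m$, there is $\tau>0$ such that $\mu$ has average at least $m-\delta$ on each interval $[1+j\tau,\,1+(j+1)\tau)$, $j=0,1,\dots$. Let $\bar\mu$ be the step function formed by these averages, and put

$$a(t)=\int_1^t(\mu-\bar\mu)\,ds .$$

This function vanishes at each point $1+j\tau$. Thus, on $[1,\infty)$,

$$|a|\le C\tau,\qquad a'\le\mu-m+\delta .$$

Subtracting a large constant from $a$, we obtain a function $b$ and a number $\varepsilon>0$ such that

$$\varepsilon\le e^{b(t)}\le\min(\varepsilon_0,\ \theta,\ \delta/C)\qquad(t\ge1).$$

For $c\in J$ and $p\le\lambda$, inequality (5) and the Lipschitz bound on $f$ give

$$b'+cp\le L_\delta(p)+\mu-\delta\le L_\delta(p)+f(t,e^{b}).$$

Since $u(1,\cdot)\ge e^{b(1)}g$, Lemma 2 yields

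$$
u(s,x)\ge\varepsilon\,g\big(x-c(s-1)\big)\qquad\text{for all }s\ge1,\ x\in\mathbb R,\ c\in J. \tag{6}
$$

**Step 3: grow.** Put

$$v:=\int_{\mathbb R}yK(y)e^{-\delta y^2/2}\,dy,\qquad T:=\frac1\kappa\log\frac\theta\varepsilon .$$

These numbers are finite and do not depend on $s$ or $c$. Since $e^{py}\ge1+py$, we have $L_\delta(p)\ge L_\delta(0)+vp$ for every $p$.

On $[s,s+T]$, now take $b(t)=\log\varepsilon+\kappa(t-s)$. Then $e^b\le\theta$, so

$$b'+vp=L_\delta(0)+vp+h(\theta)\le L_\delta(p)+f(t,e^b).$$

Apply Lemma 2 with speed $v$, starting from (6). At time $s+T$, the centre of the profile has height $\theta$. Therefore

$$
u\big(s+T,\ c(s-1)+vT\big)\ge\theta\qquad\text{for all }s\ge1,\ c\in J. \tag{7}
$$

**Conclusion.** Given $t>T+1$ and $x\in[c_1t,c_2t]$, set

$$s=t-T,\qquad c=\frac{x-vT}{t-T-1}.$$

Then $c=x/t+O(1/t)$ uniformly in these $x$, so $c\in J$ once $t$ is large. By (7), $u(t,\cdot)\ge\theta$ on $[c_1t,c_2t]$ for all large $t$. Since $\theta<1$ was arbitrary and $u\le1$, the theorem follows. ∎

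## 4. Proof of Theorem A

**Part (a).** This is the standard argument, also used in [4]. Since $0<p\le\lambda$ and $u_0\le1$, there is $A$ such that $u_0(x)\le Ae^{-px}$ on $\mathbb R$. Since $p<\sigma$, the number $L(p)$ is finite. The function

$$\phi(t,x)=A\exp\Big(-px+\int_0^t\big(L(p)+\mu(s)\big)\,ds\Big)$$

solves $\partial_t\phi=D\phi+\mu\phi$. By Lemma 1(b), $u\le\phi$. On the stated region, $\phi\le Ae^{-p\eta t}\to0$.

**Parts (b) and (c).** We apply Theorem 1 with $c_1=0$ and $c_2=c$. It remains only to check that these speeds are admissible.

Since $m>\overline K$, inequality (3) with $\delta=0$ gives $L(p)+m\ge kr^2|p|$. Hence $c_-\le-kr^2<0$. This is the only use of the hypothesis $m>\overline K$.

In case (i), use Theorem 1 with parameter $\infty$. If $\sigma<\infty$, then $\gamma=\infty$ on $(\sigma,\infty)$. Also $\gamma(\sigma)=\lim_{p\uparrow\sigma}\gamma(p)$, by monotone convergence on $y>0$ and dominated convergence on $y<0$. Thus $c_+(\infty)=c^*>c$, whether or not $\sigma$ is finite.

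In case (ii), use Theorem 1 with the given $\lambda$. Let $0<p<\lambda$. The convex function

$$q\mapsto L(q)+m-\gamma(p)\,q$$

vanishes at $p$ and is nonpositive at $\lambda^*$, because $\gamma(\lambda^*)\le\gamma(p)$. It is therefore nonpositive at $\lambda\in(p,\lambda^*)$, which means that $\gamma(\lambda)\le\gamma(p)$. Thus $c_+(\lambda)=\gamma(\lambda)>c$.

In both cases $\inf_{0\le x\le ct}u(t,x)\to1$ for every $f$ satisfying (F). This proves (b) and (c). ∎

## References

[1] C. Brändle, E. Chasseigne, R. Ferreira, *Unbounded solutions of the nonlocal heat equation*, Commun. Pure Appl. Anal. 10 (2011); arXiv:1001.2541.

[2] O. Diekmann, *Run for your life. A note on the asymptotic speed of propagation of an epidemic*, J. Differential Equations 33 (1979), 58–73.

[3] Y. Du, X. Fang, W. Ni, *Asymptotic limit of the principal eigenvalue of asymmetric nonlocal diffusion operators and propagation dynamics*, preprint (2025).

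[4] A. Ducrot, Z. Jin, *Spreading properties for non-autonomous Fisher–KPP equations with nonlocal diffusion*, J. Nonlinear Sci. 33 (2023); arXiv:2201.05794.

[5] L. C. Evans, P. E. Souganidis, *A PDE approach to geometric optics for certain semilinear parabolic equations*, Indiana Univ. Math. J. 38 (1989), 141–172.

[6] D. Finkelshtein, P. Tkachov, *The hair-trigger effect for a class of nonlocal nonlinear equations*, Nonlinearity 31 (2018), 2442; arXiv:1702.08076.

[7] Z. Jin, T. Zhou, *Spreading speeds for nonlocal Fisher–KPP equations with time-dependent asymmetric kernels*, arXiv:2606.15226 (2026).

[8] X. Liang, T. Zhou, *Spreading speeds of nonlocal KPP equations in almost periodic media*, J. Funct. Anal. 279 (2020), 108723.

[9] F. Lutscher, E. Pachepsky, M. A. Lewis, *The effect of dispersal patterns on stream populations*, SIAM Rev. 47 (2005), 749–772.

[10] G. Nadin, L. Rossi, *Propagation phenomena for time heterogeneous KPP reaction–diffusion equations*, J. Math. Pures Appl. 98 (2012), 633–653.

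[11] H. F. Weinberger, *Long-time behavior of a class of biological models*, SIAM J. Math. Anal. 13 (1982), 353–396.

[12] W.-B. Xu, W.-T. Li, S. Ruan, *Spatial propagation in nonlocal dispersal Fisher–KPP equations*, J. Funct. Anal. 280 (2021), 108957; arXiv:2007.15428.
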